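\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\bf Vanishing Kauzmann temperature of the inherent structures\\ in a mean-field model for glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the low-lying energy minima of the fully connected Ising $p$-spin glass, a model with a discontinuous transition. For every $p\ge10$ we prove that, in a typical sample, the minima within an energy density $\eps$ of the ground state have configurational entropy at least $c\,\eps\ln(1/\eps)$. The valleys that contain them have entropy of order $\eps$ only. The count of valleys therefore gives a positive Kauzmann temperature, while the count of minima gives zero. Stillinger's objection to the inherent-structure analysis, usually tied to short-range forces, thus applies also in mean field. It persists if one keeps only minima that are stable against a finite fraction of spin flips and separated by extensive barriers.
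\end{abstract}

The thermodynamics of a glass former is often described through the local minima of its energy, the {\it inherent structures} (IS) \cite{SW}. Suppose that $\exp[Ns_c(e)]$ of them have energy density $e$, and that the free energy of a basin, measured from its bottom, does not depend on $e$. The minima occupied at temperature $T$ are then those which maximize $s_c(e)-e/T$. An ideal glass transition at a Kauzmann temperature $T_K>0$ requires $s_c$ to reach zero with the finite slope $1/T_K$. Stillinger \cite{STI} argued that short-range forces forbid this. A small density $\eps$ of point defects produces new minima with entropy of order $\eps\ln(1/\eps)$, so the slope is infinite and $T_K=0$.

Fully connected spin glasses have no point defects and have been regarded as exempt. Crisanti and Ritort \cite{CR} measured $s_c(e)$ in finite samples of the Random Orthogonal Model and obtained a positive $T_K$ close to the static transition temperature. They reported similar results for the Ising $p$-spin model, and concluded that Stillinger's problem seems to be absent in mean-field models with a discontinuous transition. Biroli and Monasson \cite{BM} attributed the difference between IS and pure states to couplings of finite strength, and argued that it disappears at infinite connectivity.

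The bottom of the landscape has remained out of reach, however. The one-step replica solution of the Ising $p$-spin model gives a finite slope, but it is unstable at low temperature \cite{GAR,MRT,CLR,ZHOU}. Quenched replica calculations of the complexity have recently been carried out for the Sherrington-Kirkpatrick model, whose transition is continuous \cite{DL}. On the rigorous side, the {\it average} number of minima is known \cite{ADLO,MW}. Minima with a gap in the local fields exist in two-body models \cite{DGZ,MSS}, low-energy configurations form clusters for large $p$ \cite{GJK}, and there are exponentially many almost orthogonal configurations near the ground state \cite{CHL}. To our knowledge, none of this controls the number of true minima of a typical sample arbitrarily close to the ground state.

In this Letter we prove that the configurational entropy of the Ising $p$-spin model with $p\ge10$ has infinite slope at the ground state. We also identify a coarser count whose slope is finite.

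The model is defined by
\begin{equation}
 H(\sigma)=-X(\sigma),\qquad X(\sigma)=c_N\sum_{|I|=p}J_I\,\sigma_I=J\cdot\phi(\sigma).
\end{equation}
Here $\sigma_i=\pm1$, $\sigma_I=\prod_{i\in I}\sigma_i$, $c_N^2=N/\binom Np$, and the $J_I$ are independent standard Gaussian variables. In terms of the overlap $R=\sigma\cdot\tau/N$, one has $\phi(\sigma)\cdot\phi(\tau)=NR^p+O(1)$. The ground-state energy density converges to a constant $e_0=-E_0$ \cite{PAN}. An IS is a configuration whose energy cannot be lowered by one spin flip. We write
\[
 S_\eps=\{\sigma:\ H(\sigma)\le(e_0+\eps)N\},\qquad q_1=1-0.6/p .
\]
We shall see that $R>q_1$ is an equivalence relation among the configurations with $H\le-1.137N$. Its classes are called {\it valleys}.

Throughout, $p\ge10$ and $c,C$ are positive constants that depend only on $p$ and may change from line to line. Small parameters are fixed before $N\to\infty$, and {\it typically} means with probability tending to one. Our result is that, for every sufficiently small $\eps>0$, the following typically hold.
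\begin{itemize}
\item[(a)] At most $e^{C\eps N}$ valleys meet $S_\eps$.
\item[(b)] At least $e^{c\eps N}$ valleys each contain at least $e^{c\eps\ln(1/\eps)N}$ inherent structures of $S_\eps$. These can be chosen so that none is lowered by flipping up to $\eps^2N$ spins, and every single-flip path between two of them climbs at least $\eps^3N$ above its endpoints.
\item[(c)] $\ln|S_\eps|\le CN\sqrt{\eps\ln(1/\eps)}$.
\end{itemize}
If $Ns_c(e)$ is the logarithm of the number of IS with $H\le eN$, it follows that
\begin{equation}
\label{eq:main}
 c\,\eps\ln(1/\eps)\ \le\ s_c(e_0+\eps)\ \le\ C\sqrt{\eps\ln(1/\eps)} .
\end{equation}

The mechanism is the following. A ground state has very few spins in a weak local field. Weakening the fields of $\delta N$ randomly chosen spins then produces an entropy of order $\delta\ln(1/\delta)$, at a cost in probability of only $e^{-C\delta N}$. Since the number of valleys grows exponentially with the energy, this cost can be paid with an energy density of order $\delta$. We first establish the properties of valleys and ground states needed for this, and then carry out the construction in four steps.

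We use four standard facts about Gaussian variables \cite{VER,SID}.
\begin{itemize}
\item {\it Concentration.} A function of independent standard Gaussians with Lipschitz constant $L$ deviates from its mean by $y$, in a given direction, with probability at most $e^{-y^2/2L^2}$. For a maximum of linear forms, $L^2$ is the largest variance.
\item {\it Comparison} (Sudakov-Fernique). Of two centered families, the one with larger mean-square increments has the larger expected maximum. An error $O(1)$ in the increments costs $O(\sqrt N)$ here, since it can be covered by independent noise.
\item {\it Minoration} (Sudakov). Let $w(S)=\E_z\max_{\sigma\in S}z\cdot\sigma$, with $z$ a standard Gaussian vector. If $S$ contains $n$ points at mutual Euclidean distance at least $r$, then $w(S)\ge cr\sqrt{\ln n}$.
\item {\it \v Sid\'ak's inequality.} For centered jointly Gaussian variables, the probability that $|Y_a|\le y_a$ for all $a$ is at least the product of the individual probabilities.
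\end{itemize}
All the covariance bounds below follow from one count: a fraction at most $(p/N)^r$ of the tuples $I$ contains $r$ given sites.

We begin with the valleys, which are found by moment estimates as in \cite{TAL,GJK}. The number of pairs with overlap $q$ is at most $e^{N\Gamma(q)}$, where
\[
 \Gamma(q)=2\ln2-\psi(q),\qquad \psi(q)=\sum_{j\ge1}\frac{q^{2j}}{2j(2j-1)} .
\]
Both members of such a pair have $X\ge EN$ with probability at most $C\exp[-NE^2/(1+|q|^p)]$. The first $100$ coefficients of $\psi$ add up to more than $0.69$. The corresponding weighted mean of the exponents is below $5$, since $\sum_{j\le100}(2j-1)^{-1}<3.3$. The inequality of arithmetic and geometric means then gives
\[
 \psi(q)\ge0.69\,|q|^5\ge1.38\,|q|^p/(1+|q|^p).
\]
For $E^2=1.38$, the second moment of the number of configurations with $X\ge EN$ is therefore within a power of $N$ of the squared first moment. Concentration gives $E_0\ge\sqrt{1.38}$. Together with the first moment, $1.1747<E_0<1.178$.

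Pairs with $X\ge EN$ and overlap $q\ge0$ are exponentially unlikely when $\Gamma(q)(1+q^p)<E^2$. On $[0.94,q_1]$ we have $\Gamma\le0.828$ and $q^p\le e^{-0.6}$, so this product is below $1.283$. The same bound holds on $[0.88,0.94]$, where $\Gamma(q)(1+q^{10})$ is increasing because $-\Gamma'=\operatorname{artanh}q<1.74$ while $10q^9\Gamma/(1+q^{10})>2$. On the intervals $[0.2,0.5]$, $[0.5,0.75]$ and $[0.75,0.88]$, evaluating $\Gamma$ at the left end and $q^{10}$ at the right end bounds the product by $1.368$, $1.327$ and $1.368$. Hence, except with probability $e^{-cN}$:
\begin{itemize}
\item[(P1)] No two configurations with $X\ge1.136N$ have overlap in $[0.88,q_1]$.
\item[(P2)] No two configurations with $X\ge1.171N$ have overlap in $[0.2,0.88]$.
\end{itemize}
Since $2q_1-1\ge0.88$, (P1) and the triangle inequality show that $R>q_1$ is transitive on $\{X\ge1.136N\}$. Each class has Hamming diameter below $0.03N$. By Kleitman's theorem \cite{KLE}, a set of diameter $2r<N$ is no larger than a Hamming ball of radius $r$, so each class has at most $e^{0.079N}$ elements.

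Next we bound the width of $S_\eps$. Add $yN$ spins to the system and fix them to $+1$. Half the mean-square increment of the resulting energy is, up to $O(1)$,
\[
 N(1+y)^{1-p}\big[(1+y)^p-(R+y)^p\big]\ge N(1+y)^{1-p}\big[(1-R^p)+py(1-R^{p-1})\big].
\]
On $[-1,1]$ one has $1-R\le(1-R^p)+(1-R^{p-1})$. Taking $py=t^2$ with $t\le1/2$, comparison gives
\begin{equation}
\label{eq:field}
 \frac1N\,\E\max_\sigma\,[X(\sigma)+t\,z\cdot\sigma]\le\sqrt{1+t^2}\,(1+y)^{(p+1)/2}E_0+o(1)\le E_0+2t^2+o(1).
\end{equation}
The average over $z$ alone concentrates as a function of $J$. Choosing $t=\sqrt\eps$, we find that typically
\begin{equation}
\label{eq:width}
 w(S_\eps)\le4N\sqrt\eps .
\end{equation}
Minoration, applied to one point from each valley, proves (a). It also shows that a maximal subset of $S_\eps$ with mutual Hamming distances above $dN$ has at most $e^{C\eps N/d}$ points. Thus $N^{-1}\ln|S_\eps|\le C\eps/d+d\ln(e/d)$, and the choice $d=\sqrt{\eps/\ln(1/\eps)}$ proves (c).

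We shall also need many valleys to be almost exactly orthogonal. Let $k=\lceil\eps^{-5}\rceil$. There is an integer $m=m(\eps)$ such that the following holds, except with probability $e^{-cN}$, where $c$ does not depend on $\eps$.
\begin{itemize}
\item[(P3)] Any $m$ configurations of $S_\eps$ with mutual overlaps below $0.2$ include $k$ whose mutual overlaps satisfy $|R|\le7\sqrt\eps$.
\end{itemize}
The proof combines Ramsey's theorem, as used in \cite{GK}, with Subag's concentration for many replicas \cite{SUB}. For large $m$ there are $k+1$ configurations $\sigma^0,\dots,\sigma^k$ whose mutual overlaps all lie in one interval $[q,q+1/k)$, with $kq$ an integer. Positivity of the overlap matrix gives $q\ge-2/k$, so we may assume $\sqrt\eps\le q\le0.2$.

Fix $\sigma^0$ and let $Y$ be the maximum of $k^{-1}\sum_{a=1}^kX(\sigma^a)$ over all tuples with these overlaps. In eq.~(\ref{eq:field}), Jensen's inequality lets us replace $|z_i|$ by its mean $\sqrt{2/\pi}$, and a gauge transformation aligns the signs with $\sigma^0$. With $t=q/5$ this gives $\E Y\le(E_0-q^2/13+o(1))N$. Each average entering $Y$ has variance at most $N[1/k+(q+1/k)^p]+O(1)$. Concentration and a union bound over $\sigma^0$ and $q$ show that, except with probability $k(2/e)^N$, such a tuple can lie in $S_\eps$ only if
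\[
 q^2/13\le\eps+\sqrt{2[1/k+(q+1/k)^p]}+o(1)\le2\eps+0.012\,q^2 .
\]
Hence $q\le6\sqrt\eps$, which proves (P3).

We turn to the neighborhood of a ground state. Let $\sigma^D$ be $\sigma$ with the spins of $D$ flipped, and set $h_L(\sigma)=c_N\sum_{I\supset L}J_I\sigma_I$. The $h_i$ are the local fields, and $\sum_ih_i=pX$. With $Q_r(\sigma,D)=\sum_{L\subset D,\,|L|=r}h_L(\sigma)$ we have
\begin{equation}
\label{eq:exp}
 X(\sigma^D)-X(\sigma)=-2\sum_{i\in D}h_i(\sigma)+K(\sigma,D),\qquad K=\sum_{r=2}^p(-2)^rQ_r .
\end{equation}
We claim that, for small $\kappa$, typically every ground state $\sigma$ obeys
\begin{equation}
\label{eq:curv}
 |Q_r(\sigma,D)|\le\kappa^{3/2}\ln(1/\kappa)\,N\qquad\text{for all }|D|\le\kappa N,\ r\ge2 .
\end{equation}
For given $D$ write $X=X^\circ+Z$, where $Z$ collects the tuples with at least two sites in $D$. The variance of $Z(\sigma)$ is at most $p^2\kappa^2N/2$, so typically $|Z|\le2p\kappa N$ for all $\sigma$ and $D$. The set $S^\circ=\{X^\circ\ge(E_0-4p\kappa)N\}$ then contains the ground states and lies in $S_{6p\kappa}$. By eq.~(\ref{eq:width}), $w(S^\circ)\le C\sqrt\kappa N$.

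Now condition on any $X^\circ$ for which this width bound holds, and fix the spins in $D$. The variables $Q_r(\sigma,D)$ are independent of $X^\circ$. Their variance is at most $C\kappa^2N$, and their mean-square increments are at most $C\kappa^2|\sigma-\tau|^2$. By comparison, the maximum of $\pm Q_r$ over $S^\circ$ has mean at most $C\kappa^{3/2}N$. It violates eq.~(\ref{eq:curv}) with probability at most $\exp[-c\kappa\ln^2(1/\kappa)N]$. There are only $\exp[C\kappa\ln(1/\kappa)N]$ choices of $D$ and of its spins, so the claim follows.

The last ingredient is a pseudogap, in the spirit of Palmer and Pond \cite{PP}. For small $\theta$ and $\ell=\ln(1/\theta)$, typically every ground state obeys
\begin{equation}
\label{eq:gap}
 \#\{i:\ h_i\le\theta^{1/2}\ell^{-16}\}\le\theta N .
\end{equation}
Suppose not, and take two disjoint sets $F_1,F_2$ of $\lfloor\theta N/2\rfloor$ such sites. For fixed $\sigma,F_1,F_2$, the sum of $|h_{ij}|$ over $F_1\times F_2$ has mean at least $c\theta^2N^{3/2}$ and Lipschitz constant $C\sqrt N$. It falls below half its mean with probability $e^{-c\theta^4N^2}$, so typically this happens for no choice of $\sigma,F_1,F_2$. Extend $Q_r(\sigma,\cdot)$ multilinearly to vectors $u\in[0,1]^{F_1\cup F_2}$. By eq.~(\ref{eq:curv}), $|Q_r(u)|\le\theta^{3/2}\ell N$ for $r\ge2$.

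We find a direction in which $Q_2$ is positive by a discrepancy argument \cite{BS}. Put each site of $F_1$ in $D_1$ independently with probability $a=\ell^{-4}$. Let $\xi_i=\sum_{j\in D_1}h_{ij}$ and $D_2=\{i\in F_2:\xi_i>0\}$. One can draw $D_1$ by taking a set of density $2a$ and then tossing fair coins. Khintchine's inequality for the coins, followed by the Cauchy-Schwarz and Jensen inequalities, gives
\[
 \E_{D_1}|\xi_i|\ge c\sqrt{a/(\theta N)}\sum_{j\in F_1}|h_{ij}| .
\]
Also $\sum_{i\in F_2}\E_{D_1}\xi_i=a[Q_2(F_1\cup F_2)-Q_2(F_1)-Q_2(F_2)]\ge-3a\theta^{3/2}\ell N$. For $u=1_{D_1}+a1_{D_2}$ we obtain
\begin{align*}
 \E_{D_1}Q_2(u)&=a^2Q_2(F_1)+\frac a2\sum_{i\in F_2}\E_{D_1}(|\xi_i|+\xi_i)+a^2\,\E_{D_1}Q_2(D_2)\\
 &\ge(ca^{3/2}-4a^2\ell)\,\theta^{3/2}N\ \ge\ \ell^{-7}\theta^{3/2}N .
\end{align*}
Choose $u$ that attains this bound, and flip each spin independently with probability $tu_i$, where $t=\ell^{-9}$. The mean change of $X$ is
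\[
 \sum_{r\ge1}(-2t)^rQ_r(u)\ge t\,\theta^{3/2}N\,(-2\ell^{-16}+4\ell^{-16}-C\ell^{-17})>0 .
\]
This is impossible at a ground state, which proves eq.~(\ref{eq:gap}).

We can now prove (b). For small $\delta$ define
\[
 n=\lceil\delta N\rceil,\qquad g=\delta^{2/3},\qquad\kappa=\delta^{3/2},\qquad b=\delta^{11/5}.
\]
These scales satisfy $\delta\ll g$ and $\kappa\delta\ll\kappa^{3/2}\ln(1/\kappa)\ll b\ll g\kappa$. From now on $D$ ranges over sets with $|D|\le\kappa N$. By eqs.~(\ref{eq:curv}) and (\ref{eq:gap}), a ground state typically has $|K|\le bN$, and at most $\delta^{5/4}N$ of its fields are below $2g$. Call a set $\mathcal T$ {\it rich, with barrier $y$}, if its mutual overlaps exceed $q_1$, if $\ln|\mathcal T|\ge\frac14\delta\ln(1/\delta)N$, and if
\begin{equation}
\label{eq:rich}
 X(\tau^D)\le X(\tau)-yN\qquad\text{for all }\tau\in\mathcal T,\ \ \kappa N/3\le|D|\le\kappa N .
\end{equation}

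The {\it first step} produces the entropy, by a planting argument of the kind used in \cite{ACO}. Draw $J$, let $\sigma$ be its first ground state in a fixed order, and draw a uniformly random set $A$ of $n$ sites. Call the draw {\it admissible} if $\sum_{i\in A}h_i(\sigma)\le8pn$ and $J$ has the typical properties found above, including $(E_0-\delta)N\le X(\sigma)\le2N$. By Markov's inequality this has probability at least $3/4-o(1)$.

Let $U_0=A\cup\{i:h_i(\sigma)<g\}$, so that $|U_0|\le2n$. Replace the fields $h_i(\sigma)$, $i\in U_0$, by independent uniform numbers in $[g,2g]$. Keep the other fields, and the component of $J$ independent of $h(\sigma)$, unchanged. This defines a sample $J'$ with fields $h'=h+v$ at $\sigma$, where $\|v\|_1\le C\delta N$.

The covariance matrix $\Sigma$ of $h(\sigma)$ has diagonal entries $p$ and off-diagonal entries $p(p-1)/(N-1)$. Hence $\lambda=\Sigma^{-1}v$ obeys $|\lambda_i|\le C|v_i|+C\delta$. Any linear function $L$ of the couplings changes by $\sum_i\lambda_i\,{\rm Cov}(L,h_i(\sigma))$. For every configuration $\tau$ this gives
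\begin{equation}
\label{eq:shift}
 |\Delta X(\tau)|\le C\delta N,\qquad|\Delta h_j(\tau)|\le C|v_j|+C\delta,\qquad|\Delta K(\tau,D)|\le C\kappa\delta N .
\end{equation}
In particular $\sigma$ is {\it good} for $J'$, meaning that it lies in $S_{C\delta}$, all its fields are at least $g$, and $|K|\le2bN$.

We bound the density of $J'$ for given $\sigma$ by summing over the admissible draws that lead to it. At most $2n$ of the new fields are below $2g$, and $U_0$ is among these sites. So there are at most $3^{2n}$ choices of $(A,U_0)$, each with weight $\binom Nn^{-1}g^{-|U_0|}$. The old fields on $U_0$ range over a volume at most $g^{|U_0|-n}(8pn)^n/n!$. Finally, $h\cdot\Sigma^{-1}h$ is a positive multiple of $|h|^2$ minus a bounded multiple of $N\bar h^2$, where $\bar h$ is the mean field. We have $|h'|^2-|h|^2\le8g^2n$, $0\le\bar h\le2p$ and $|\bar h'-\bar h|\le C\delta$. The Gaussian density of the old fields thus exceeds that of the new ones by at most $e^{C\delta N}$. Altogether, the admissible part of the law of $(\sigma,J')$ has density at most
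\begin{equation}
\label{eq:dens}
 \Lambda^{-1}=e^{C\delta N}(\delta/g)^n=\exp\Big[-\tfrac13\delta\ln(1/\delta)N+C\delta N\Big]
\end{equation}
with respect to counting measure times Gaussian measure. It is supported on pairs in which $\sigma$ is good for $J'$. Summing over $\sigma$, the probability that the draw is admissible and $J'$ has fewer than $\Lambda/4$ good configurations is at most $1/4$. With probability at least $1/3$, therefore, the draw is admissible and $J'$ has at least $\Lambda/4$ of them.

The {\it second step} makes these configurations stable without changing the law of the couplings. By eq.~(\ref{eq:shift}), in the original sample $J$ they lie in $S_{C_1\delta}$, for some constant $C_1$, and they satisfy
\[
 h_j\ge g/2\ \ (j\notin U_0),\qquad\sum_{j\in U_0}h_j\ge-C\delta N,\qquad|K|\le3bN .
\]
Divide the sites into $\lfloor1/(L\delta)\rfloor$ fixed blocks of nearly equal size, with $L$ a large constant. The fields of each configuration add up to $pX\ge10N$. Hence there is a block $B$ such that their average over $U=U_0\cup B$ is at least $(10L-C)/(L+3)\ge2$. By (a) and the pigeonhole principle, a fraction $e^{-C\delta N}$ of the configurations share the same valley, the same block and the same spin pattern on $U$.

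Fix a set $A$ for which all this has probability at least $1/3$. Since $|U_0\setminus A|\le\delta^{5/4}N$, there are at most $e^{C\delta N}$ possibilities for $U$ and its pattern. We may therefore take both to be deterministic, at the price of a probability $e^{-C\delta N}$. By a gauge transformation the pattern is $+1$.

Let $\bar J$ be the average of $J$ over the permutations of the sites in $U$. This is an orthogonal projection, so $\tilde J=J-\bar J$ is independent of $\bar J$. If $\tau=+1$ on $U$, the averaging leaves $X(\tau)$ and the fields outside $U$ unchanged. It replaces each field in $U$ by the average field on $U$, and it preserves the bound on $K$. Thus, with probability at least $e^{-C\delta N}$, the sample $\bar J$ has a family of $\Lambda e^{-C\delta N}$ configurations as above in which {\it every} field on $U$ is at least $2$. Choose this family as a function of $\bar J$.

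For a member $\tau$, the contribution of $\tilde J$ to $X(\tau)$ and to the fields outside $U$ vanishes. Require that its contribution to each field in $U$ be at most $1$, and to each $K(\tau,D)$ at most $bN$, in absolute value. Each of the first $|U|$ conditions has probability at least $c$. Each of the others fails with probability at most $2\exp(-c\delta^{7/5}N)$, and there are only $\exp[C\delta^{3/2}\ln(1/\delta)N]$ of them. By \v Sid\'ak's inequality all hold with probability at least $P=e^{-C\delta N}$. Consequently, with probability at least $P/2$ they hold for a fraction at least $P/2$ of the family.

For those members, eq.~(\ref{eq:exp}) gives $X(\tau^D)-X(\tau)\le-g|D|+4bN$. Since $b\ll g\kappa$, we have shown that for some constant $C_2$
\begin{equation}
\label{eq:rare}
 {\rm Prob}\,\{S_{C_1\delta}\text{ contains a rich set with barrier }10b\}\ge e^{-C_2\delta N}.
\end{equation}

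The {\it third step} trades energy for probability. Set
\[
 x=10(C_2+3)\delta,\qquad\eps=2(C_1\delta+x),
\]
and call $J$ {\it regular} if it obeys (P1)--(P3) with this $\eps$. For small $\delta$, requiring regularity in eq.~(\ref{eq:rare}) costs at most a factor $2$.

For any set $V$ of configurations define
\[
 M_V(J)=\sum_{\sigma\in V}\pi_\sigma\,\phi(\sigma),\qquad\pi_\sigma=\big(e^{\alpha[X(\sigma)-\mu]}-\omega\big)_+ ,
\]
where $\alpha=2.2$, $\omega=e^{-0.08N}$, and $\mu$ is fixed by $\sum_\sigma\pi_\sigma=1$. The map $M_V$ is bounded and Lipschitz. Since $\pi_\sigma\le1$, the weights vanish wherever $X$ is more than $0.0365N$ below its maximum on $V$. Almost everywhere the derivative of $M_V$ is the positive semidefinite matrix
\[
 \nabla M_V=\alpha\sum_{\sigma:\,\pi_\sigma>0}(\pi_\sigma+\omega)\,[\phi(\sigma)-\bar\phi]\,[\phi(\sigma)-\bar\phi]^T ,
\]
where $\bar\phi$ is the mean of $\phi$ with weights proportional to $\pi_\sigma+\omega$. If $V$ is a valley, then $\omega|V|=o(1)$ and $q_1^p\ge0.94^{10}>0.538$, so
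\begin{equation}
\label{eq:trace}
 {\rm Tr}\,\nabla M_V\le\alpha N(1-q_1^p)+o(N)\le1.02N,\qquad J\cdot M_V\ge1.137N .
\end{equation}
The gap between these two numbers measures the growth of the number of valleys with energy.

Let $\mathcal A_V$ be the set of samples $J'$ with three properties. All their energies are within $xN$ of those of some regular sample. The set $V$ is one of their valleys. Finally, $V\cap S_{\eps/2}$ contains a rich set with barrier $9b$. We claim that every regular $J$ in the event of eq.~(\ref{eq:rare}) has the form
\begin{equation}
\label{eq:flow}
 J=J'+xM_V(J'),\qquad J'\in\mathcal A_V ,
\end{equation}
for some $V$. Let $W$ be the class in $\{X\ge1.136N\}$ that contains the rich set. Brouwer's theorem provides a solution $J'$ of $J=J'+xM_W(J')$. The shift changes each energy by at most $xN$, and each difference in eq.~(\ref{eq:rich}) by at most $2px\kappa N\ll bN$. Hence $V=W\cap\{X'\ge1.137N\}$ is a valley of $J'$, and $J'\in\mathcal A_V$. Because $E_0-0.0365>1.138$, the weights at $J'$ vanish outside $V$. So $M_W(J')=M_V(J')$, which proves the claim.

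Under the map (\ref{eq:flow}) the Gaussian density is multiplied by at most $e^{-xJ'\cdot M_V}$, and the Jacobian is at most $e^{x\,{\rm Tr}\nabla M_V}$. The area formula and eq.~(\ref{eq:trace}) give
\[
 \tfrac12e^{-C_2\delta N}\le e^{-xN/10}\sum_V{\rm Prob}(\mathcal A_V).
\]
Let $\nu(J')$ be the number of sets $V$ with $J'\in\mathcal A_V$. We have found $\E\nu\ge e^{2\delta N}$. Since $\nu\le2^N$, the event $\mathcal A=\{\nu\ge e^{\delta N}\}$ has probability at least $2^{-N}$.

The {\it fourth step} passes from this rare event to typical samples. It uses orthogonality to improve concentration, an idea found in \cite{SUB,HS}. The distance from $J$ to $\mathcal A$ has Lipschitz constant $1$, so its mean is at most $\sqrt{2N\ln2}$. Typically, then, $J=J^*+\Delta$ with $J^*\in\mathcal A$ and $|\Delta|\le2\sqrt N$.

The sample $J^*$ has at least $e^{\delta N}$ rich sets in different valleys. They lie in the set $S_\eps$ of a regular sample. Hence overlaps between different rich sets are below $0.2$, and (P3) applies to them. Call a rich set {\it spoiled} if $|\Delta\cdot\phi(\rho)|>bN$ for some $\rho$ within $\kappa N$ flips of it. If $m$ sets were spoiled, (P3) would give $k$ such configurations $\rho^a$ with mutual overlaps $|R|\le7\sqrt\eps+4\kappa\le8\sqrt\eps$. With suitable signs,
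\[
 b<\frac{|\Delta|}{kN}\Big|\sum_{a=1}^k\pm\phi(\rho^a)\Big|\le2\sqrt{1/k+(8\sqrt\eps)^p}+o(1)\le C\delta^{5/2}.
\]
This contradicts $b=\delta^{11/5}$. So all but $m$ of the sets remain rich for $J$, with barrier $7b$, and they lie in $S_\eps$.

For each $\tau$ in these sets, let $\hat\tau$ maximize $X$ within $\kappa N$ flips of $\tau$. By eq.~(\ref{eq:rich}), $\hat\tau$ is within $\kappa N/3$ flips of $\tau$. It therefore belongs to $S_\eps$, and its energy cannot be lowered by flipping up to $2\kappa N/3$ spins. A ball of radius $\kappa N$ has fewer than $e^{\delta N}$ points. At the cost of a factor $e^{2\delta N}$ we may thus keep only minima that are more than $\kappa N$ flips apart. A path between two of them crosses the shell in eq.~(\ref{eq:rich}), and so climbs at least $7bN$. By (P1), minima from the same rich set lie in one valley. Minima from different sets have overlap below $0.2+2\kappa$ and lie in different valleys. Since $\eps$ is a fixed multiple of $\delta$, this completes the proof of (b).

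We finally return to the Kauzmann temperature. If basins are weighted by the energy of their bottom alone, as in \cite{CR}, the relevant partition sum is $Z_{IS}=\sum_{IS}e^{-H/T}$. Using eq.~(\ref{eq:main}) with $\ln(1/\eps)=2/(cT)$, we find that at small $T>0$ typically
\begin{equation}
 -\frac TN\ln Z_{IS}\le e_0-e^{-C/T}.
\end{equation}
The entropy density of this ensemble is then at least $e^{-C/T}$. Since entropy increases with $T$, it is positive at every temperature. By (c), the mean IS energy $\langle e(T)\rangle$ stays strictly above $e_0$ as well. Consider instead the same sum with one term per valley, taken at its bottom. By (a), its free energy density tends to $e_0$ for all $T<1/C$, so this ensemble does freeze.

To summarize, we have shown that in the Ising $p$-spin glass with $p\ge10$ the configurational entropy vanishes at the ground state with infinite slope, while the entropy of the valleys vanishes linearly. The excess minima lie inside the valleys, and they produce at least the entropy that Stillinger ascribed to point defects. Requiring stability against $k$ flips, with $k\to\infty$ after $N\to\infty$ \cite{BM}, does not remove them. The constants are not optimized and the divergence is asymptotic in $\eps$, so there is no conflict with the finite-size data of \cite{CR}. For this model, however, a finite slope fitted to such data cannot persist down to the ground state.

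We have not controlled the free energies of the individual basins, which enter the exact Stillinger-Weber weights. The gap between the two bounds in eq.~(\ref{eq:main}) also remains open, as does the extension to $3\le p\le9$ and to the Random Orthogonal Model.

\end{document}
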